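```latex
\documentclass[12pt]{amsart}
\usepackage{fullpage,mathrsfs,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\sD{\mathscr{D}}
\def\sO{\mathscr{O}}
\def\cM{\mathcal{M}}
\def\bs{\mathbf{s}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\bZ{\mathbb{Z}}
\def\al{\alpha}
\newcommand{\gr}{\textup{gr}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\DR}{\textup{DR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bernstein-Sato roots and the class of the volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a polynomial whose weighted leading form has an isolated singularity. We show that the twisted de Rham class of $g^s\,dx$ can vanish only at exponents which are resonant at infinity, whatever the singularities of $g=0$ are, unless $g$ lies in its Jacobian ideal. This gives, in every dimension, new cases of the root $-n/d$ suggested by the strong monodromy conjecture. We also obtain this root for general linear sections of hypersurfaces with arbitrary singularities.
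\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Let $F=(f_1,\ldots,f_r)$ be a tuple of nonzero regular functions on a smooth complex affine variety $X$, and write $F^\bs=\prod_i f_i^{s_i}$. The {\it Bernstein-Sato ideal} $B_F$ consists of the $b\in\bC[s_1,\ldots,s_r]$ with
$$
b\,F^\bs\in\sD_X[\bs]\,f_1\cdots f_r\,F^\bs .
$$
For a single function $h$ its monic generator is the Bernstein-Sato polynomial $b_h(s)$. We write $b_{h,x}$ for the local version at a point $x$. On any smooth variety, $b_h$ is the least common multiple of the $b_{h,x}$.

\subsection{}\label{subSMC} Budur, van der Veer, Wu, and Zhou \cite{BVWZ} described the zero locus $Z(B_F)$ topologically, up to integer translations. The main open prediction about its actual position is the strong monodromy conjecture of Igusa, Denef, and Loeser. For a function $h$ on a smooth variety $X$ of dimension $n$, let $\mathcal X_k$ be the variety of $k$-jets along which $h$ has order exactly $k$, and put
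$$
Z_h(T)=\sum_{k\ge0}[\mathcal X_k]\,\bL^{-kn}T^k\in\cM_X[[T]],
$$
where $\cM_X$ is the Grothendieck ring of $X$-varieties with the class $\bL$ of the affine line inverted \cite{DL}. We say that {\it the strong monodromy conjecture holds for $h$} if $Z_h(T)$ lies in the ring generated over $\cM_X[T]$ by the series $(1-\bL^{-\nu}T^N)^{-1}$ with $\nu,N\in\bZ_{>0}$ and $b_h(-\nu/N)=0$.

\subsection{} If $h$ is homogeneous of degree $d$ on $\bC^n$, the origin adds the single candidate pole $-n/d$. One is thus led to ask when $-n/d$ is a root of $b_h$.

For indecomposable essential hyperplane arrangements this was conjectured in \cite{BMT}, and proved by Davis and Yang \cite{DY} and by Wu, see \cite{TX}. Budur, Shi, and Zuo \cite{BSZ}, extending the method of Loeser \cite{Lo}, showed that each boundary divisor of the log canonical model gives a root. These roots lie in $[-1,0)$. For projective hypersurfaces with isolated singularities there are results of Saito \cite{Sa3} and of Bath and Veys \cite{BV}, which assume that the singularities are weighted homogeneous.

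Two difficulties appear beyond these cases. When $d<n$ the log canonical divisor is not positive. When a singular point is not weighted homogeneous, the pole order spectral sequence can have higher differentials, and these could kill the class of the volume form. That Bernstein-Sato ideals can behave unexpectedly at special exponents is shown by the non-linear components found in \cite{SXZ}.

\subsection{}\label{subSet} Our main result rules out such accidents for a large class of polynomials. Let $m\ge2$ and $R=\bC[x_1,\ldots,x_m]$. Give $x_i$ a weight $w_i\in\bZ_{>0}$ and put $\delta=w_1+\ldots+w_m$. Let
$$
g=g_d+(\text{terms of lower weighted degree})\in R,
$$
where $g_d$ is weighted homogeneous of degree $d$ with an isolated critical point at the origin. The singular points of $g=0$ are then isolated. Nothing else is assumed about them. Let $J\subset R$ be the ideal of the partial derivatives of $g$, and let
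$$
H_g=\sD[s]g^s\Big/\sum_{i=1}^m\partial_i\,\sD[s]g^s
$$
be the top de Rham cohomology of $\sD[s]g^s$, where $\sD$ is the Weyl algebra. Call $\al\in\bC$ {\it resonant} if $\al$ is a rational number, $\al>\delta/d$, and $\exp(2\pi i\al)$ is a monodromy eigenvalue on the reduced cohomology of the Milnor fiber of $g_d$. This depends only on the weights and on $d$.

\begin{theorem}\label{thmA} Assume $g\notin J$. If $\al\in\bC$ is not resonant, then the class of $g^s$ in $H_g/(s+\al)H_g$ is not zero.
\end{theorem}

\subsection{} Add a variable $x_0$ of weight $w_0\in\bZ_{>0}$, and put $n=m+1$ and $|w|=w_0+\delta$.

\begin{theorem}\label{thmB} Let $f\in\bC[x_0,\ldots,x_m]$ be weighted homogeneous of degree $d$, such that $f|_{x_0=0}$ has an isolated critical point at the origin. Put $g=f|_{x_0=1}$ and assume $g\notin J$. Then:

(i) The line $ds_1+w_0s_2+|w|=0$ is a component of $Z(B_{(f,x_0)})$. For integers $a\ge1$ and $b\ge 0$, the number $-|w|/(ad+bw_0)$ is a root of the Bernstein-Sato polynomial of $f^ax_0^b$, unless $a|w|/(ad+bw_0)$ is resonant.

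(ii) If $|w|/d$ is not resonant, then $-|w|/d$ is a root of $b_{\tilde f,0}$ for every holomorphic germ $\tilde f$ with weighted initial form $f$.

(iii) Suppose that all weights are $1$. Then $-n/(ad+b)$ is a root of the Bernstein-Sato polynomial of $f^ax_0^b$ for all $a,b\ge1$. If the strong monodromy conjecture holds for $g$, then it holds for $f^ax_0^b$.
\end{theorem}

Part $(iii)$ applies to every projective hypersurface of degree $d\ge2$ with isolated singularities which is not a cone, together with every hyperplane transversal to it, see Remark \ref{rmkCone}. In part $(ii)$ the initial form may be Newton degenerate, and no condition is put on the monodromy at its singular points.

For example, let $g=x_1^4+x_1^2x_2^3+x_1^5+\ldots+x_m^5$ with $m\ge6$, and let $f$ be its homogenization. The singularity of $g$ at the origin is not weighted homogeneous, and its minimal exponent is $m/5+1/20$. For $a\gg b$ the exponent $an/(5a+b)$ is larger than this, and the complement of $fx_0=0$ in $\bP^m$ is not of log general type.

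\subsection{} For general linear sections, a simpler argument allows singular loci of any dimension.

\begin{theorem}\label{thmC} Let $f$ be a homogeneous polynomial of degree $d$ on a vector space $V$. Let $Y\subset\bP(V)$ be an irreducible component of $f=0$ whose dual variety has dimension $\rho$. Let $2\le n\le\rho+1$, and let $L\subset V$ be a general subspace of dimension $n$. Then:

(i) $-n/d$ is a root of $b_{f|_L}$.

(ii) If the strong monodromy conjecture holds for the restriction of $f$ to each open subset of $V\setminus\{0\}$, then it holds for $f|_L$.
\end{theorem}

\subsection{} These results fall short of the strong monodromy conjecture, which we do not prove. They settle the candidate pole at the origin for the classes above, and the conjecture at the other points remains a hypothesis. We say nothing about multiplicities. The case $b=0$ of Theorem \ref{thmB} $(iii)$ is in general resonant and is not covered. There the root can be absent, see \cite{BV, Sa3}.

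\subsection{} The passage from a nonzero de Rham class to a root is classical, see \cite{Lo, Wa}. So is the use of the saturated Brieskorn lattice \cite{Ma}. Hodge theory was used to exclude Jacobian syzygies of low degree in \cite{DS}, and we rely on the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP1, MP2}. The new step is Proposition \ref{propKey}. From a primitive of the volume form it extracts an element of $R/J$ whose degree is too small for its order of vanishing at the singular points. Neither bound depends on $\al$.

In Section \ref{secClass} we relate the class of the volume form to roots. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{secBr}, and Theorem \ref{thmC} in Section \ref{secLin}. Section \ref{secApp} is an appendix with the facts on singularities and Hodge ideals that we use.

\section{The class of the volume form}\label{secClass}

\subsection{Notation} For a tuple $F$ of nonzero polynomials on an affine space, put $N_F=\sD[\bs]F^\bs$ and $H_F=N_F/\sum_i\partial_iN_F$. A bar denotes the substitution $x_0=1$. Let $E=\sum_{i=0}^mw_ix_i\partial_i$. In this section $m\ge1$.

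For $g\in R$ and $s_0\in\bC$, we say that $g^{s_0}dx$ is {\it exact} if
$$
g^{s_0}\in\sum_{i=1}^m\partial_i\big(R[g^{-1}]g^{s_0}\big).
$$
This is the case if the class $[g^s]$ lies in $(s-s_0)H_g$, as one sees by setting $s=s_0$.

\subsection{Weighted homogeneous tuples}

\begin{lemma}\label{lemHom} Let $F$ be a tuple of weighted homogeneous polynomials in $x_0,\ldots,x_m$ of positive degrees $\mathbf d=(d_1,\ldots,d_r)$, and put $\lambda=\mathbf d\cdot\bs+|w|$. Then $b\,[\bar F^\bs]\in\lambda H_{\bar F}$ for every $b\in B_F$.
\end{lemma}
\begin{proof} Write $bF^\bs=Pf_1\cdots f_rF^\bs$. We may take $P$ weighted homogeneous of weight $-\sum d_i$, where $\partial_i$ has weight $-w_i$. Write $P$ with the derivatives on the left. Since its weight is negative, each monomial contains a derivative. Hence
\begin{equation}\label{eqDiv}
bF^\bs=\sum_{i=0}^m\partial_iu_i,\qquad u_i\in N_F,\qquad Eu_i=(\mathbf d\cdot\bs+w_i)u_i .
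\end{equation}
The last equation for $i=0$ says that $w_0x_0\partial_0u_0=\lambda u_0-\sum_{i\ge1}\partial_i(w_ix_iu_0)$. Therefore
\begin{equation}\label{eqBar}
w_0\,b\,\bar F^\bs=\lambda\bar u_0+\sum_{i=1}^m\partial_i(w_0\bar u_i-w_ix_i\bar u_0).
\end{equation}
It remains to see that $\bar u_i\in N_{\bar F}$. Suppose that $u\in N_F$ is weighted homogeneous and $\bar u\in N_{\bar F}$. Then the same holds for $x_iu$ and $\partial_iu$, the case of $\partial_0u$ following from the Euler relation. We conclude by induction, starting with $F^\bs$.
\end{proof}

\subsection{Terms of higher order}

\begin{lemma}\label{lemInit} Let $\tilde f$ be a holomorphic germ with weighted initial form $f$ of degree $d>0$, and let $s_0=-|w|/d$. If $b_{\tilde f,0}(s_0)\ne0$, then $\bar f^{\,s_0}dx$ is exact.
\end{lemma}
\begin{proof} Write the operator in the functional equation as $p+\sum_i\partial_iP_i$, with $p$ a function, and set $s=s_0$. This gives
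$$
\big(b_{\tilde f,0}(s_0)-p\tilde f\big)\tilde f^{s_0}=\sum_{i=0}^m\partial_i\big(q_i\tilde f^{s_0-j}\big)
$$
for some $j\ge0$ and holomorphic germs $q_i$. The binomial series
$$
\tilde f^{s_0-j}=f^{s_0-j}\big(1+(\tilde f-f)/f\big)^{s_0-j}
$$
expands both sides into formal sums of weighted homogeneous elements of $\bC[x_0,\ldots,x_m,f^{-1}]f^{s_0}$, compatibly with the derivatives. The component of degree $ds_0$ reads $b_{\tilde f,0}(s_0)f^{s_0}=\sum_i\partial_iu_i$, with $Eu_i=(ds_0+w_i)u_i$. The computation leading from (\ref{eqDiv}) to (\ref{eqBar}) now applies with $\lambda=0$.
\end{proof}

\subsection{Cones}

\begin{lemma}\label{lemCone} Let $h$ be homogeneous of degree $D>0$ on $\bC^n$, with $b_h(-n/D)=0$. Suppose that the restriction of $Z_h(T)$ to $\bC^n\setminus\{0\}$ can be written with the denominators allowed for $h$ in \ref{subSMC}. Then the strong monodromy conjecture holds for $h$.
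\end{lemma}
\begin{proof} Let $Z_0$ and $Z'$ be the parts of $Z_h$ over $0$ and over $\bC^n\setminus\{0\}$, pushed forward to a point. A $k$-jet centered at $0$ has the form $t\gamma$ for a $(k-1)$-jet $\gamma$, and $h(t\gamma)=t^Dh(\gamma)$. Thus the fiber of $\mathcal X_k$ over $0$ has class $[\mathcal X_{k-D}]\bL^{n(D-1)}$. It follows that
$$
(1-\bL^{-n}T^D)\,Z_0=\bL^{-n}T^DZ' . \qedhere
$$
\end{proof}

\section{Brieskorn lattices}\label{secBr}

Throughout this section $g$ is as in \ref{subSet}, $g_i=\partial_ig$ for $1\le i\le m$, the leading form $g_d$ is written $g^{\rm top}$, and $\deg$ is the weighted degree. We denote by $\Sigma$ the finite set of singular points of $g=0$.

\subsection{}\label{subG} The Brieskorn lattice of $g$ and its localization are
$$
G_0=R[\theta]\Big/\sum_i(\theta\partial_i-g_i)R[\theta],\qquad G=G_0[\theta^{-1}],
$$
cf. \cite{Sab}. The operator $A=\theta\partial_\theta+g/\theta$ commutes with each $\partial_i-g_i/\theta$, so it acts on $G$. It satisfies $A\theta=\theta(A+1)$ and $AG_0\subset\theta^{-1}G_0$.

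Choose weighted homogeneous polynomials $p_1=1,p_2,\ldots,p_\mu$ giving a basis of the Jacobian ring of $g^{\rm top}$. The monodromy eigenvalues of $g^{\rm top}$ are the numbers $\exp(2\pi i(\deg p_l+\delta)/d)$, see \cite{Br}. For $j\in\bZ$, let $W_j\subset G$ be the span of the $\theta^kp_l$ with $k\in\bZ$ and $kd+\deg p_l\le j$.

\begin{lemma}\label{lemW} The module $G_0$ is free over $\bC[\theta]$ with basis $p_1,\ldots,p_\mu$, and $G_0/\theta G_0=R/J$. The operator $A$ preserves $W_j$ and acts on $W_j/W_{j-1}$ as the scalar $(j+\delta)/d$.
\end{lemma}
\begin{proof} Filter $R[\theta]$ by the degree in $x$. The operators $\theta\partial_i-g_i$ commute, and their leading terms $-\partial_ig^{\rm top}$ form a regular sequence. So the associated graded module of $G_0$ is the Jacobian ring of $g^{\rm top}$ tensored with $\bC[\theta]$. This gives the first assertion.

One expands an element in the basis by repeatedly replacing $q\,\partial_ig^{\rm top}$ with $q(\partial_ig^{\rm top}-g_i)+\theta\partial_iq$. If $\theta$ is given degree $d$, this does not raise the total degree. Hence $\theta^kq\in W_j$ whenever $kd+\deg q\le j$.

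Write $g=\frac1d\sum_iw_ix_ig_i+g'$, with $\deg g'<d$. In $G$ one has $\theta^{-1}g_ix_ip_l=\partial_i(x_ip_l)$, and so
$$
A(\theta^kp_l)=\Big(k+\frac{\deg p_l+\delta}{d}\Big)\theta^kp_l+\theta^{k-1}g'p_l .
$$
The last term has smaller total degree than $\theta^kp_l$.
\end{proof}

\subsection{} We next pass from $g^s$ to $G$.

\begin{lemma}\label{lemMellin} Let $\al\in\bC$.
\begin{itemize}
\item[(1)] If $[g^s]\in(s+\al)H_g$, then $1=(A-\al)\eta$ for some $\eta\in\bC[A]\,G_0$.
\item[(2)] If $\al>0$ and $g^{-\al}dx$ is exact, then $1=(A-\al)\eta$ for some $\eta\in G$.
\end{itemize}
\end{lemma}
\begin{proof} Put $e_j=s(s-1)\cdots(s-j+1)g^{s-j}$ for $j\ge0$. These elements are linearly independent over $R$, and
$$
\partial_ie_j=g_ie_{j+1},\qquad se_j=je_j+ge_{j+1}.
$$
Thus $B=\bigoplus_jRe_j$ is a $\sD[s]$-module containing $N_g$. Define $\Phi:B\to G$ by $\Phi(qe_j)=(-\theta)^{-j}q$. The two formulas give $\Phi\circ\partial_i=0$ and $\Phi\circ s=-A\circ\Phi$. Since $N_g=R[s]g^s+\sum_i\partial_iN_g$, we have $\Phi(N_g)\subset\bC[A]G_0$. This proves (1).

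For (2), write $g^{-\al}=\sum_i\partial_i(q_ig^{-\al-j})$ with $q_i\in R$ and $j\ge0$. Then
$$
g^s-\sum_i\partial_i(q_ig^{s-j})=(s+\al)\,q\,g^{s-j-1}
$$
for some $q\in R$. Multiply by $c(s)=s(s-1)\cdots(s-j)$ to get
$$
c(s)e_0-\sum_i\partial_i\big((s-j)q_ie_j\big)=(s+\al)qe_{j+1}.
$$
Applying $\Phi$ shows that $c(-\al)\cdot1\in(A-\al)G$, and $c(-\al)\ne0$.
\end{proof}

\subsection{} For $z\in\Sigma$, let $G_z$ be the local Gauss-Manin system of $g$, let $H''_z\subset G_z$ be the local Brieskorn lattice, and let $\Omega_z=H''_z/\theta H''_z=\sO_z\,dx/J\,dx$. They carry the filtration $V$ recalled in \ref{subGM}. The rule $\theta^kq\mapsto\partial_t^{-k}[q\,dx]$ defines a map $G\to G_z$, written $\eta\mapsto\eta_z$. It commutes with $\theta$ and $A$ and sends $G_0$ into $H''_z$.

\begin{prop}\label{propInt} For every integer $e$, the forms $q\,dx$ with $q\in R$ and $\deg q+\delta<e$ surject onto
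$$
\bigoplus_{z\in\Sigma}\Omega_z\big/\big(g\,\Omega_z+V^{e/d}\Omega_z\big).
$$
\end{prop}
\begin{proof} For $e\le0$ the target is zero. Let $e>0$. If all weights are $1$, the statement is Proposition \ref{propHodge}. We reduce to that case by a finite cover.

Let $\pi=(\pi_1,\ldots,\pi_m):\bC^m\to\bC^m$, where $\pi_i$ is a general polynomial of ordinary degree $w_i$ in variables $y_1,\ldots,y_m$. Let $\pi^{\rm top}$ be the tuple of leading forms. The evaluation maps $(\pi,y)\mapsto\pi(y)$ and, for $y\ne0$, $(\pi,y)\mapsto\pi^{\rm top}(y)$ are smooth. By generic smoothness:
\begin{itemize}
\item $\pi^{\rm top}$ vanishes only at the origin, so that $\pi$ is finite;
\item $g^{\rm top}\circ\pi^{\rm top}$ defines a smooth hypersurface of degree $d$ in $\bP^{m-1}$;
\item $\pi$ is transversal to the smooth part of $g=0$, and is \'etale at all points above $\Sigma$.
\end{itemize}
Hence the projective closure of $g\circ\pi=0$ has degree $d$ and singular locus $\pi^{-1}(\Sigma)$. At a point above $z\in\Sigma$, the map $\pi$ identifies the germ of $g\circ\pi$ with that of $g$.

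Given a class at each $z\in\Sigma$, prescribe it at one point above $z$, and prescribe zero at the other points above $z$. By Proposition \ref{propHodge}, these classes are realized by a form $p\,dy$, with $p$ of ordinary degree less than $e-m$. Its trace $q\,dx$ along $\pi$ has the given classes on $\Sigma$.

The polynomial $q(x)$ is the global residue of $p\,dy$ with denominators $\pi_i-x_i$. So the coefficient of $x^\nu$ in $q$ is the global residue of $p\,dy$ with denominators $\pi_i^{\nu_i+1}$. By Proposition \ref{propEJ}, it vanishes if $\sum_iw_i(\nu_i+1)\ge e$. Thus $\deg q+\delta<e$.
\end{proof}

\begin{lemma}\label{lemMin} For every $z\in\Sigma$ one has $H''_z\subset V^{\delta/d}G_z$.
\end{lemma}
\begin{proof} Proposition \ref{propInt} with $e=\delta$ gives $\Omega_z=g\,\Omega_z+V^{\delta/d}\Omega_z$. Multiplication by $g$ is nilpotent on $\Omega_z$ and preserves $V$, so $\Omega_z=V^{\delta/d}\Omega_z$. Thus $H''_z\subset V^{\delta/d}G_z+\theta H''_z$. Iterate this inclusion and use $\theta^kH''_z\subset V^kG_z$.
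\end{proof}

\subsection{} We come to the central step.

\begin{prop}\label{propKey} Assume that $g\notin J$ and that $\al\in\bC$ is not resonant. Then there is no $\eta\in G$ such that
$$
(A-\al)\eta=1\qquad\text{and}\qquad\eta_z\in V^{\delta/d}G_z\ \text{ for all }z\in\Sigma .
$$
\end{prop}
\begin{proof} Suppose that $\eta$ exists, and let $j$ be minimal with $\eta\in W_j$. If $j\ge1$, then $1\in W_{j-1}$, and Lemma \ref{lemW} gives $\al=(j+\delta)/d$. Also $j\equiv\deg p_l$ modulo $d$ for some $l$. So $\al$ is resonant, contrary to the assumption.

Hence $\eta\in W_0$, and $(\delta/d-\al)\eta\equiv1$ modulo $W_{-1}$. As $1\notin W_{-1}$, we get $\al\ne\delta/d$. Put
$$
c=(\delta/d-\al)^{-1},\qquad\eta'=\eta-c\cdot1\in W_{-1}.
$$
Then
\begin{equation}\label{eqEta}
(A-\al)\eta'=-c\,\big(\theta^{-1}g-\delta/d\big).
\end{equation}
The right-hand side is not zero because $g\notin J$. So $\eta'\neq0$. Since $W_{-1}\cap G_0=0$, we can write
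$$
\eta'\equiv\theta^{-k}\phi\quad\text{modulo }\theta^{-k+1}G_0,
$$
where $k\ge1$ and $\phi$ is a nonzero linear combination of the $p_l$. In particular $\phi\notin J$. This polynomial has three properties.

\smallskip
(a) {\it $\deg\phi\le kd-1$.} Indeed, $\eta'\in W_{-1}$.

(b) {\it $g\phi\in J$.} The left-hand side of (\ref{eqEta}) is congruent to $\theta^{-k-1}g\phi$ modulo $\theta^{-k}G_0$. The right-hand side lies in $\theta^{-1}G_0\subset\theta^{-k}G_0$.

(c) {\it $\phi\,dx\in V^{k+\delta/d}\Omega_z$ for $z\in\Sigma$.} By the hypothesis on $\eta$ and Lemma \ref{lemMin}, $\eta'_z\in V^{\delta/d}G_z$. So $\theta^k\eta'_z$ lies in $H''_z\cap V^{k+\delta/d}G_z$, and its class in $\Omega_z$ is $\phi\,dx$.

\smallskip
Let $\Res=\sum_z\Res_z$ be the global residue with denominators $g_1,\ldots,g_m$, the sum being over all critical points of $g$. Let $q\in R$ be arbitrary. Put
$$
e=md-\delta-kd+1 .
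$$
By Proposition \ref{propInt} there is $p\in R$ with $\deg p\le md-2\delta-kd$ such that
$$
(q-p)\,dx\in g\,\Omega_z+V^{e/d}\Omega_z\qquad\text{for all }z\in\Sigma .
$$
By (a), $\deg(\phi p)<md-2\delta$. So $\Res(\phi p)=0$ by Proposition \ref{propEJ}.

At a critical point $z\notin\Sigma$ the function $g$ is a unit. By (b), $\phi$ lies in $J\sO_z$, so $\Res_z(\phi(q-p))=0$. At $z\in\Sigma$, the form $\phi\,dx$ is orthogonal to $g\,\Omega_z$ by (b). It is orthogonal to $V^{e/d}\Omega_z$ by (c) and Proposition \ref{propOrth}, because
$$
k+\frac\delta d+\frac ed=m+\frac1d>m .
$$
We have shown that $\Res(\phi q)=0$ for every $q\in R$. The residue pairing on $R/J$ is nondegenerate, so $\phi\in J$. This is a contradiction.
\end{proof}

\begin{rmk}\label{rmkCone} Let all weights be $1$, and let $f$ be the homogenization of $g$. If $g\in J$, then $(\partial_0f)|_{x_0=1}=d\cdot g-\sum_ix_ig_i$ is an element of $J$ of degree at most $d-1$. The leading forms of the $g_i$ form a regular sequence, so this element is a linear combination of the $g_i$ with constant coefficients. The partial derivatives of $f$ are then linearly dependent, that is, $f=0$ is a cone in $\bP^m$.
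\end{rmk}

\subsection{Proof of Theorem \ref{thmA}.} Suppose that the class is zero. By Lemma \ref{lemMellin} (1), $1=(A-\al)\eta$ with $\eta\in\bC[A]G_0$. The operator $A$ preserves $V^{\delta/d}G_z$, so $\eta_z\in V^{\delta/d}G_z$ by Lemma \ref{lemMin}. This contradicts Proposition \ref{propKey}. $\hfill\Box$

\subsection{Proof of Theorem \ref{thmB}.} The polynomial $g=\bar f$ is as in \ref{subSet}, with leading form $f|_{x_0=0}$.

$(i)$ For $F=(f,x_0)$ we have $H_{\bar F}=H_g[s_2]$, and hence $H_{\bar F}/\lambda H_{\bar F}=H_g$. By Lemma \ref{lemHom}, the restriction of any element of $B_F$ to the line $\lambda=0$ annihilates $[g^{s_1}]$. By Theorem \ref{thmA}, this restriction vanishes at $s_1=-\al$ for every non-resonant $\al$, so it is zero. Since $B_F\ne0$, the line is a component of $Z(B_F)$.

Now let $h=f^ax_0^b$ and $s_0=-|w|/(ad+bw_0)$. Then $\bar h=g^a$, and $N_{\bar h}$ is $N_g$ with $s$ replaced by $as$. If $b_h(s_0)\ne0$, Lemma \ref{lemHom} gives $[g^s]\in(s-as_0)H_g$. By Theorem \ref{thmA}, $-as_0$ is resonant.

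$(ii)$ Put $\al=|w|/d$ and suppose that $-\al$ is not a root. By Lemmas \ref{lemInit} and \ref{lemMellin} (2), $1=(A-\al)\eta$ for some $\eta\in G$. Since $\al>\delta/d$, the operator $A-\al$ is injective on $G_z/V^{\delta/d}G_z$. By Lemma \ref{lemMin} the image of $1$ in this quotient is zero. So $\eta_z\in V^{\delta/d}G_z$, which contradicts Proposition \ref{propKey}.

$(iii)$ Here a resonant number lies in $\frac1d\bZ$ and is larger than $m/d$, so it is at least $n/d$. For $b\ge1$ we have $an/(ad+b)<n/d$. The first assertion thus follows from $(i)$.

For the second we check the hypothesis of Lemma \ref{lemCone} for $h=f^ax_0^b$. On $\{x_0\ne0\}\simeq\bC^*\times\bC^m$, the function $h$ is a unit times $g^a$, so $Z_h(T)$ is the pullback of $Z_g(T^a)$. Moreover $b_g(as)$ divides $b_{g^a}(s)$, which divides $b_h(s)$. So the denominators are allowed. At the nonzero points of $\{x_0=0\}$, the divisor of $h$ has simple normal crossings. The only denominators there are $1-\bL^{-1}T^a$ and $1-\bL^{-1}T^b$, and $-1/a$ and $-1/b$ are roots of $b_h$. $\hfill\Box$

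\section{Linear sections}\label{secLin}

\subsection{}\label{subBall} We use the classical integral over a vanishing ball, cf. \cite{Ph}. Let $m\ge1$, let $Q=1-\sum_{i=1}^mt_i^2$, and let $\mathbb B\subset\mathbb R^m$ be the closed unit ball. For $v$ holomorphic near $\mathbb B$ put
$$
I_\kappa(v)=\sin(\pi\kappa)\int_{\mathbb B}v\,Q^\kappa\,dt .
$$
The integral continues meromorphically in $\kappa$, with at most simple poles at the negative integers. So $I_\kappa$ is an entire family of distributions, and
\begin{equation}\label{eqGamma}
I_\kappa(1)=\frac{-\pi^{1+m/2}}{\Gamma(-\kappa)\,\Gamma(\kappa+1+m/2)} .
\end{equation}
Since $I_{\kappa-1}(Qv)=-I_\kappa(v)$, the rule $vQ^{\kappa-j}dt\mapsto(-1)^jI_{\kappa-j}(v)$, for $j\in\bZ$, is a well-defined linear functional. It vanishes on the forms $\partial_i(vQ^{\kappa-j})\,dt$. This follows from Stokes' formula for $\mathrm{Re}\,\kappa\gg0$, and then for all $\kappa$ by analytic continuation.

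\subsection{} Let $f$ and $V$ be as in Theorem \ref{thmC}. We parametrize subspaces by linear maps $\varphi$ in $\mathcal H=\textup{Hom}(\bC^n,V)$.

\begin{lemma}\label{lemGen} There is a dense Zariski open subset of $\mathcal H$ on which $b_{f\circ\varphi}$ is constant and is divisible by $b_{f,\varphi(y)}$ for all $y\ne0$.
\end{lemma}
\begin{proof} Let $b$ be the Bernstein-Sato polynomial of $f(\varphi(y))$, viewed as a polynomial in $y$ over the function field of $\mathcal H$. By \cite{Le} it has rational coefficients and equals $b_{f\circ\varphi}$ for general $\varphi$. Its functional equation is defined over a dense open subset $\mathcal H^\circ$. So $b$ is divisible by the local Bernstein-Sato polynomials of the function $f(\varphi(y))$ on $\mathcal H^\circ\times\bC^n$. For $y\ne0$ these are the $b_{f,\varphi(y)}$, because $(\varphi,y)\mapsto\varphi(y)$ is smooth there.
\end{proof}

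\subsection{Proof of Theorem \ref{thmC}.} $(i)$ Put $m=n-1$. Write $f=f_1^af_2$, where $f_1$ is the reduced equation of $Y$ and does not divide $f_2$. Since $\rho\ge1$, the hypersurface $Y$ is not a hyperplane, so $2a\le d$. Thus $\kappa=-an/d$ satisfies
$$
\kappa<0,\qquad\kappa+1+\frac m2\ge\frac12 .
$$
By (\ref{eqGamma}), $I_\kappa(1)\ne0$.

At a general point of $Y$ we have $f_2\ne0$, and the second fundamental form has rank $\rho\ge m$. Choose a tangent $m$-plane at this point on which that form is nondegenerate. This gives $\varphi_0\in\mathcal H$ such that $f_1(\varphi_0(1,x))$, for $x\in\bC^m$, has a nondegenerate critical point at $x=0$ with critical value $0$.

By the Morse lemma with parameters, for $\varphi$ near $\varphi_0$ there are local coordinates $z_i$, holomorphic in $(x,\varphi)$, with
$$
f_1(\varphi(1,x))=\epsilon(\varphi)-\sum_{i=1}^mz_i^2,\qquad\epsilon(\varphi_0)=0 .
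$$
The function $\epsilon$ is not identically zero, as one sees by translating the plane transversally to $Y$. Suppose $\epsilon(\varphi)\ne0$, put $h=f\circ\varphi$, and substitute $z=\sqrt\epsilon\,t$. Then $\bar h^{-n/d}dx$ becomes a nonzero constant times $v_\varphi Q^\kappa dt$. Here $v_\varphi$ tends to $1$, uniformly on a complex neighborhood of $\mathbb B$, as $\varphi$ tends to $\varphi_0$.

For $\varphi$ close enough to $\varphi_0$ we get $I_\kappa(v_\varphi)\ne0$. By \ref{subBall}, $\bar h^{-n/d}dx$ is not exact. By Lemma \ref{lemHom}, $b_h(-n/d)=0$. These $\varphi$ fill a nonempty subset of $\mathcal H$ which is open in the classical topology. It meets the Zariski open set of Lemma \ref{lemGen}, and $(i)$ follows.

$(ii)$ Take a log resolution of the hypersurface $f=0$ in $\bP(V)$. By Bertini's theorem it restricts over a general $\bP(L)$ to a log resolution with the same numerical data. By the formula of \cite{DL}, the series $Z_{f|_L}$ and $Z_f$ therefore have the same restriction to $L\setminus\{0\}$.

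Let $U\subset V\setminus\{0\}$ be the open set of points $x$ at which $b_{f,x}$ divides $b_{f|_L}$. It contains $L\setminus\{0\}$ by Lemma \ref{lemGen}. The conjecture for $f|_U$ shows that the restriction of $Z_{f|_L}$ to $L\setminus\{0\}$ has allowed denominators. Now apply $(i)$ and Lemma \ref{lemCone}. $\hfill\Box$

\section{Appendix}\label{secApp}

\subsection{}\label{subGM} Let $g:(\bC^m,z)\to(\bC,0)$, $m\ge2$, have an isolated critical point. For the facts in this subsection see \cite[\S2]{Sa1} or \cite[Chapter 10]{He}, where the index of $V$ is smaller by one than here.

The {\it Gauss-Manin system} $G_z$ is the top cohomology of the complex $(\Omega^\bullet_{\bC^m,z}[\partial_t],\,d-\partial_t\,dg\wedge)$. The operator $\partial_t$ is bijective on it, and we put $\theta=\partial_t^{-1}$ and $A=\partial_tt$. The {\it Brieskorn lattice} $H''_z$ is the image of $\Omega^m_{\bC^m,z}$. One has $t[\omega]=[g\omega]$ and $\theta H''_z\subset H''_z$, and the quotient $\Omega_z=H''_z/\theta H''_z$ is $\Omega^m_{\bC^m,z}/dg\wedge\Omega^{m-1}_{\bC^m,z}$.

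The filtration $V$ on $G_z$ is decreasing, exhaustive, discretely indexed by rational numbers, and stable under $A$. The operator $A-\gamma$ is nilpotent on $V^\gamma/V^{>\gamma}$. Moreover $\theta V^\gamma=V^{\gamma+1}$ and $H''_z\subset V^{>0}$. We write $V^\gamma\Omega_z$ for the image of $H''_z\cap V^\gamma G_z$. Since $t=\theta A$, multiplication by $g$ sends $V^\gamma\Omega_z$ into $V^{\gamma+1}\Omega_z$.

\begin{prop}\label{propOrth} (\cite{Sa1}, \cite[Chapter 10]{He}) The Grothendieck residue pairing $(p\,dx,q\,dx)\mapsto\Res_z(pq)$ on $\Omega_z$ is nondegenerate. The subspaces $V^\gamma\Omega_z$ and $V^{\gamma'}\Omega_z$ are orthogonal if $\gamma+\gamma'>m$.
\end{prop}

\subsection{} We use the Euler-Jacobi formula in its weighted form.

\begin{prop}\label{propEJ} (\cite{CDS}) Let $P_1,\ldots,P_m\in R$ be polynomials whose weighted leading forms have the origin as their only common zero. If $\deg q+\delta<\sum_i\deg P_i$, then the sum of the local residues of $q\,dx$ with denominators $P_1,\ldots,P_m$ is zero.
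\end{prop}

\subsection{} Let $Z\subset\bP^m$, $m\ge2$, be a hypersurface of degree $d$ with equation $f$. Assume that its singular locus $\Sigma$ is finite and lies in the affine chart $\bC^m$, and let $g$ be the equation of $Z$ in this chart.

Let $0<\beta\le1$ with $\beta d\in\bZ$. Let $\cM$ be the $\sD_{\bP^m}$-module whose local sections are the expressions $qf^{-\beta-j}$ of degree zero. With its Hodge filtration, it is a filtered direct summand of the direct image of the constant Hodge module on the cyclic cover $\{f=1\}$ of $\bP^m\setminus Z$. The {\it Hodge ideals} $I_p(\beta Z)$, $p\ge0$, are defined in \cite{MP1} by
$$
F_p\cM=I_p(\beta Z)\otimes\sO((p+\beta)d)\cdot f^{-p-\beta}.
$$
They are trivial outside $\Sigma$. Modulo $g$, the ideal $I_p(\beta Z)$ agrees with the step of index $p+\beta$ of the microlocal $V$-filtration \cite{MP2}. The latter induces the filtration $V$ on $\Omega_z$, see \cite{JKSY}. Hence
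\begin{equation}\label{eqMP}
I_p(\beta Z)\,\Omega_z\subset g\,\Omega_z+V^{p+\beta}\Omega_z\qquad(z\in\Sigma).
\end{equation}
The next statement is a form of the vanishing theorem on projective space from \cite{MP1}. We include the argument because the exact bound matters.

\begin{prop}\label{propHodge} For every integer $e>0$, the forms $q\,dx$ with $q$ of ordinary degree less than $e-m$ surject onto $\bigoplus_{z\in\Sigma}\Omega_z/(g\,\Omega_z+V^{e/d}\Omega_z)$.
\end{prop}
\begin{proof} Write $e/d=p+\beta$ as above. Let $\omega$ and $\mathcal T$ be the canonical and tangent bundles of $\bP^m$. By (\ref{eqMP}) it is enough to show that $H^1$ vanishes for the sheaf $I_p(\beta Z)(e-m-1)\simeq\omega\otimes F_p\cM$. This follows once we prove, by induction on $k$, that
\begin{equation}\label{eqVan}
H^i\big(\bP^m,\omega\otimes\gr^F_k\cM\,(l)\big)=0\qquad\text{for }i>0,\ l\ge0 .
\end{equation}
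For $k<0$ the sheaf is zero.

Let $C_k$ be the graded piece of $\DR(\cM)$ whose term in degree $-j$ is $\omega\otimes\wedge^j\mathcal T\otimes\gr^F_{k-j}\cM$. Then $\mathbb H^i(C_k(l))=0$ for $i>0$ and $l\ge0$. For $l>0$ this is Saito's vanishing theorem \cite[2.33]{Sa2}. For $l=0$ it follows from the strictness of direct images \cite[2.14]{Sa2}, because $\bP^m\setminus Z$ is affine.

By the Euler sequence, $\wedge^j\mathcal T$ has a locally split left resolution by direct sums of the bundles $\sO(j),\ldots,\sO$. By induction, the terms of $C_k(l)$ in negative degrees therefore have no higher cohomology. The hypercohomology spectral sequence now gives (\ref{eqVan}).
\end{proof}

\begin{thebibliography}{BVWZ}

\bibitem[BV]{BV} D. Bath, W. Veys, The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables. arXiv:2602.20922.

\bibitem[Br]{Br} E. Brieskorn, Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen. Manuscripta Math. 2 (1970).

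\bibitem[BMT]{BMT} N. Budur, M. Musta\c{t}\u{a}, Z. Teitler, The monodromy conjecture for hyperplane arrangements. Geom. Dedicata 153 (2011).

\bibitem[BSZ]{BSZ} N. Budur, Q. Shi, H. Zuo, The monodromy conjecture for remarkable poles. arXiv:2611.30999.

\bibitem[BVWZ]{BVWZ} N. Budur, R. van der Veer, L. Wu, P. Zhou, Zero loci of Bernstein-Sato ideals. Invent. Math. 225 (2021).

\bibitem[CDS]{CDS} E. Cattani, A. Dickenstein, B. Sturmfels, Computing multidimensional residues. In: Algorithms in algebraic geometry and applications, Progr. Math. 143, Birkh\"auser, 1996.

\bibitem[DY]{DY} D. Davis, R. Yang, Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements. arXiv:2605.25314.

\bibitem[DL]{DL} J. Denef, F. Loeser, Motivic Igusa zeta functions. J. Algebraic Geom. 7 (1998); and Geometry on arc spaces of algebraic varieties, Progr. Math. 201, Birkh\"auser, 2001.

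\bibitem[DS]{DS} A. Dimca, M. Saito, Koszul complexes and spectra of projective hypersurfaces with isolated singularities. arXiv:1212.1081; and Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points, Bull. Math. Soc. Sci. Math. Roumanie 60 (2017).

\bibitem[He]{He} C. Hertling, Frobenius manifolds and moduli spaces for singularities. Cambridge Tracts in Math. 151, 2002.

\bibitem[JKSY]{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon, Hodge ideals and spectrum of isolated hypersurface singularities. Ann. In```
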